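\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
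\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Stability of Chern--Simons--Higgs vortices]{Stability and instability of the symmetric Chern--Simons--Higgs vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sign of the second variation of the abelian Chern--Simons--Higgs energy at its rotationally symmetric vortices, for every degree \(n\) and every coupling constant \(\lambda\) other than the self-dual value \(\lambda=1\). The vortex of degree one is always stable and nondegenerate. A vortex of degree \(n\geq2\) is stable and nondegenerate if \(\lambda>1\), and has Morse index at least \(2n-2\) if \(\lambda<1\). This is the reverse of what happens for magnetic Ginzburg--Landau vortices.
\end{abstract}

\maketitle

\section{Introduction}

The static energy of the abelian Chern--Simons--Higgs model \cite{HKP,JW} is, after scaling,
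\begin{equation}\label{energy}
\cE(u,\bA)=\int_{\R^2}\frac12|\nabla_{\bA}u|^2+\frac{(\curl\bA)^2}{2|u|^2}+W(|u|),\qquad W(f)=\frac{\lambda}{8}f^2(1-f^2)^2,
\end{equation}
where \(u:\R^2\to\mathbb C\), \(\bA:\R^2\to\R^2\), \(\nabla_{\bA}=\nabla-i\bA\) and \(\lambda>0\). In terms of the electric potential \(A_0\), and with \(\nabla^\perp=(-\partial_2,\partial_1)\), its Euler--Lagrange equations are
\begin{equation}\label{EL}
\begin{gathered}
-\nabla_{\bA}\cdot\nabla_{\bA}u-A_0^2u+\tfrac{\lambda}{4}(1-|u|^2)(1-3|u|^2)u=0,\\
\curl\bA=A_0|u|^2,\qquad \nabla^\perp A_0=-\im(\bar u\nabla_{\bA}u).
\end{gathered}
\end{equation}
For an integer \(n\geq1\), an \emph{\(n\)-vortex} is a smooth solution \((U,\bA_*,A_0)\) of \eqref{EL} of the form
\[
U=f(r)e^{in\theta},\qquad \bA_*=(n-P(r))\nabla\theta,\qquad A_0=h(r),
\]
with \(f>0\) for \(r>0\) and \((f,P,h)\to(1,0,0)\) as \(r\to\infty\). Thus \(f(0)=0\), \(P(0)=n\) and
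\begin{equation}\label{ODE}
f''+\frac{f'}{r}=\Big(\frac{P^2}{r^2}-h^2\Big)f+W'(f),\qquad P'=-rf^2h,\qquad h'=-\frac{f^2P}{r}.
\end{equation}
Negative degrees are obtained by conjugation.

When \(\lambda=1\) the model is self-dual. The self-dual vortices minimize the energy in their degree and belong to \(2n\)-parameter families of minimizers \cite{JLW,Wang}. Less is known for \(\lambda\neq1\). Problems on bounded domains are treated in \cite{HK,KS}, and the \(n\)-vortices in the plane were constructed by Chen and Spirn \cite{CS}, who also showed that their profiles are monotone. For the simplified model in which the gauge field is removed, they proved that the vortices of degree \(\pm1\) are stable. To our knowledge, the stability of the vortices of \eqref{energy} itself has remained open for \(\lambda\neq1\), in every degree.

For the magnetic Ginzburg--Landau energy, the corresponding question is a conjecture of Jaffe and Taubes \cite{JT} which was proved by Gustafson and Sigal \cite{GS}. There the \(1\)-vortex is always stable, while for \(n\geq2\) the \(n\)-vortex is stable if \(\lambda<1\) and unstable if \(\lambda>1\). It is natural to expect the same answer for \eqref{energy}. Indeed, the numerical values of the energy per unit flux classify Chern--Simons vortices as attractive for \(\lambda<1\) and repulsive for \(\lambda>1\), just as in the Ginzburg--Landau case; see Bolognesi and Gudnason \cite[Section 2.3]{BG}. In this paper we solve the stability problem for \eqref{energy}, and find that for \(n\geq2\) the answer is the opposite one.

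Some care is needed in defining the second variation, since \(\cE\) is singular at the zeros of \(u\). Fix an \(n\)-vortex and put \(D=\nabla_{\bA_*}\). For a perturbation \(\xi=(\phi,\bC)\) of \((U,\bA_*)\), let \(\eta=\re(e^{-in\theta}\phi)\). With \(B=\curl\bA\) we have
\begin{equation}\label{split}
\frac{B^2}{2|u|^2}=hB-\frac{h^2|u|^2}{2}+\frac{(B-h|u|^2)^2}{2|u|^2}.
\end{equation}
Hence the second derivative of \(\cE\) in a direction \(\xi\in\cD:=C_c^\infty(\R^2\setminus\{0\};\mathbb C\times\R^2)\) is
\begin{equation}\label{Q}
\begin{split}
Q(\xi)=\int_{\R^2}&|D\phi-i\bC U|^2-2\bC\cdot\im(\bar\phi DU)+\Big(\frac{\curl\bC}{f}-2h\eta\Big)^2\\
&+\Big(\frac{W'(f)}{f}-h^2\Big)|\phi|^2+\Big(W''(f)-\frac{W'(f)}{f}\Big)\eta^2 .
\end{split}
\end{equation}
This form is continuous on the Hilbert space
\[
\cH=\big\{(\phi,\bC):\ \phi\in H^1(\R^2),\ \bC\in L^2(\R^2),\ f^{-1}\curl\bC\in L^2(\R^2)\big\},
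\]
in which \(\cD\) is dense (Lemma \ref{density}). Note that \(\cH\) contains perturbations which move or split the zero of \(U\). Translations and gauge transformations give rise to the subspace \(\cN\subset\cH\) spanned by
\[
T_j=(D_jU,\ \partial_j\bA_*-\nabla A_{*j}),\quad j=1,2,\qquad G_\gamma=(i\gamma U,\nabla\gamma),\quad\gamma\in H^1(\R^2;\R).
\]

We can now state the main theorem.

\begin{theorem}\label{main}
Let \((U,\bA_*)\) be any \(n\)-vortex.
\begin{enumerate}[(i)]
\item If \(n=1\) and \(\lambda>0\), or if \(n\geq2\) and \(\lambda>1\), then \(Q(\xi)\geq0\) for all \(\xi\in\cH\), with equality if and only if \(\xi\in\cN\).
\item If \(n\geq2\) and \(0<\lambda<1\), then \(Q\) is negative definite on a subspace of \(\cD\) of dimension \(2n-2\).
\end{enumerate}
\end{theorem}

\begin{corollary}\label{localmin}
In case (i), we have \(\cE(U+\phi,\bA_*+\bC)\geq\cE(U,\bA_*)\) whenever \(\|(\phi,\bC)\|_{H^1}+\|\phi\|_{L^\infty}\) is small enough, and equality holds only for gauge transforms of translates of the vortex. In case (ii), the vortex is not a local minimizer of \(\cE\).
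\end{corollary}

\begin{remark}
As in \cite{GS}, stability refers to the energy; we make no claim about the time-dependent equations. Theorem \ref{main} is a local statement, and does not conflict with the comparison of energies in \cite{BG}. For \(\lambda>1\) it says that an \(n\)-vortex must gain energy before it can split. For \(\lambda<1\) it says that an energy minimizer of degree \(n\geq2\), if there is one, is not a symmetric vortex.
\end{remark}

The proof is based on a Fourier decomposition in \(\theta\), and on the function
\begin{equation}\label{Ndef}
N=W(f)+\frac12\Big(\frac{P^2}{r^2}-h^2\Big)f^2-\frac12f'^2,
\end{equation}
which is minus the radial pressure in the vortex. Since \(u=0\) is a vacuum of \(W\) and the magnetic field vanishes with \(u\), we have \(N(0)=0\) for \(n\geq2\). This has no counterpart in the Ginzburg--Landau model, and it is the reason for the reversal. We prove that \(N\) has the sign of \(\lambda-1\) on \((0,\infty)\). In each mode \(2\leq k\leq n\) we then find a perturbation on which \(Q\) is the integral of \(N\) against a positive weight, which gives (ii).

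The main difficulty is the positivity of the modes \(2\leq k\leq 2n-2\) for \(\lambda>1\). The modes \(k\leq n\) among them are degenerate at \(\lambda=1\), so the estimates must lose nothing in that limit, and they must also hold for arbitrarily large \(\lambda\) and \(n\). We reduce each mode to a form in two unknowns, and add to its integrand an explicit total derivative which makes it pointwise positive.

Several ingredients come from the Ginzburg--Landau theory. Dividing by the translation mode, and comparing the modes \(k\geq2n-1\) with the mode \(k=1\), are devices from \cite{Mir,GS,dPFK}. Building unstable directions from the zero modes of the self-dual problem is the idea of \cite[Section 7]{GS}. Gauge-invariant variables similar to ours are used by Wang, Wei and Ye \cite{WWY}, who compute the Morse index of the magnetic Ginzburg--Landau vortex of degree two; see \cite{dPLMWY} for degrees two and three without magnetic field. We also mention the recent study \cite{FMSAG} of radial perturbations in the presence of both Maxwell and Chern--Simons terms, which does not cover the model \eqref{energy}.

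Sections \ref{secprofile} and \ref{secform} contain preliminary material. The Fourier modes are treated in Sections \ref{sec0}--\ref{sec2}, and the main results are deduced in Section \ref{secsum}.

\section{The vortex profile}\label{secprofile}

Throughout the paper, a prime on a function of \(r\) denotes \(d/dr\), a dot denotes \(d/dt\) with \(t=\log r\), and \(W,W',W''\) are evaluated at \(f\). We set
\begin{equation}\label{notation}
\begin{gathered}
\ell=\sqrt\lambda,\qquad z=f^2,\qquad g=\frac{1-z}{2},\qquad a=\frac{f'}{f},\qquad b=\frac Pr,\qquad V=b^2-h^2,\\
A=ra,\qquad c=\frac{rzh}{b},\qquad \omega=r^2z^2,\qquad \alpha=za^2,\qquad\beta=zb^2,\qquad E=\alpha-2W.
\end{gathered}
\end{equation}
Then \(2W=\lambda zg^2\), \(E=z(a^2-\lambda g^2)\) and \(2N=zV-E\). Equations \eqref{ODE} give
\begin{gather}
a'=-a^2-\frac ar+V+\lambda g(g-z),\qquad V'=-\frac{2b^2}{r},\qquad (r^2V)'=-2rh^2,\label{id1}\\
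\dot b=-(1+c)b,\qquad \dot\beta=2(A-1-c)\beta,\qquad \dot c=(2+2A+c)c-\omega,\label{id2}\\
\dot E=2AzV-2\alpha,\qquad \dot N=\alpha-\beta,\qquad (r^2E)'=r^2Vz'-4rW.\label{id3}
\end{gather}
Near the origin, \(f=r^n\tilde f\) with \(\tilde f\) smooth, even and positive. Therefore
\begin{equation}\label{origin}
a=\frac nr+O(r),\qquad b=\frac nr+O(r),\qquad c=O(r^{2n+2})\qquad\text{as }r\to0,
\end{equation}
and these expansions may be differentiated.

The first two inequalities in the next proposition were proved in \cite{CS} for the solutions constructed there. We give an argument which applies to every \(n\)-vortex.

\begin{proposition}\label{basic}
On \((0,\infty)\) we have \(f<1\), \(f'>0\), \(0<h<b<n/r\) and \(c'>0\), as well as
\begin{equation}\label{Vbounds}
rzV<hb,\qquad (1+c)V<b^2<(1+r)V.
\end{equation}
The functions \(1-f\), \(P\), \(h\) and their derivatives decay exponentially as \(r\to\infty\).
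\end{proposition}

\begin{proof}
The pair \((P,h)\) is a nontrivial solution of a linear system, so \((Ph)'=-rz(b^2+h^2)<0\). Hence \(Ph>0\), and \(P\) and \(h\) are positive and decreasing. By \eqref{id1}, \(V>0\). Since \((Ph)'\leq-2zPh\) and \(h^2<Ph/r\), the function \(h\) decays exponentially, and then so does \(P\). At a maximum point of \(f\) with \(f\geq1\) we would have \(\Delta f>0\), so \(f<1\). For large \(r\) we have \(\Delta(1-f)\geq\frac\lambda2(1-f)-V\), and \(1-f\) decays exponentially by comparison. The decay of the derivatives follows from \eqref{ODE}.

Differentiating \eqref{ODE} gives
\begin{equation}\label{fprime}
f'''+\frac{f''}{r}-\frac{f'}{r^2}=(V+W'')f'-\frac{2b^2f}{r}.
\end{equation}
Suppose that \(f'\) has a first positive zero \(r_1\). If \(f''(r_1)=0\) then \(f'''(r_1)<0\), which is impossible because \(f'>0\) on \((0,r_1)\). Thus \(f''(r_1)<0\), and there is \(r_2>r_1\) with \(f<f(r_1)=f(r_2)\) on \((r_1,r_2)\). On this interval
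\[
\big(f'^2-V(z-z(r_1))-2W\big)'=-\frac{2f'^2}{r}-V'(z-z(r_1))<0.
\]
Integration yields \(f'(r_2)^2<0\). Therefore \(f'>0\) everywhere.

Since \(z\) is increasing and \(h<b\),
\[
rhb=\int_r^\infty z(b^2+h^2)\varrho\,d\varrho>z(r)\int_r^\infty 2h^2\varrho\,d\varrho=r^2zV .
\]
It follows that \((h/b)'=(hb-rzV)/(rb^2)>0\), so \(c'>0\). It also follows that \(cV<h^2\), which is the lower bound for \(b^2\). Finally \((rV-h^2)'=-(b^2+h^2-2zhb)<0\), so \(h^2<rV\), which is the upper bound.
\end{proof}

\begin{proposition}\label{signN}
Let \(n\geq2\) and \(\lambda\neq1\). Then \((\lambda-1)N>0\) on \((0,\infty)\). Moreover \(N\), \(\dot N\) and \(\ddot N\) are \(O(r^{2n})\) as \(r\to0\).
\end{proposition}

\begin{proof}
By \eqref{Ndef}, \(N\) tends to zero at both ends of \((0,\infty)\). The last assertion follows from \eqref{origin} and \(\dot N=z(a^2-b^2)\). With \(H=h-\ell g\) we have
\[
\frac{2N}{z}=b^2-a^2-H(h+\ell g),\qquad (r^2N)'=-rzH(h+\ell g),\qquad H'=z(\ell a-b).
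\]
Let \(\ell>1\), and suppose that \(N\) is not everywhere positive. Then it has a nonpositive minimum at some \(r_1\in(0,\infty)\). At this point \(a=b\), so \(H\geq0\) and \(H'>0\). Let \((r_1,r_2)\) be the largest interval starting at \(r_1\) on which \(H>0\). On it \(r^2N\) is decreasing and negative, so \(r_2<\infty\) by exponential decay. At \(r_2\) we have \(H=0\) and \(N<0\). Hence \(a>b\) and \(H'(r_2)>0\), a contradiction. For \(\ell<1\) the same argument applies with the signs of \(N\), \(H\) and \(a-b\) reversed.
\end{proof}

We shall have to distinguish between the two signs of \(E\). Define
\begin{equation}\label{Omega}
\delta=\ell g-a,\qquad \Omega=\{r>0:\delta(r)>0\}=\{r>0:E(r)<0\}.
\end{equation}
The function \(\delta\) is real analytic and tends to \(-\infty\) as \(r\to0\). So its zeros are isolated, and the set \(\Omega\), which may be empty or unbounded, stays away from the origin.

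\section{Decomposition of the second variation}\label{secform}

Away from the origin we write
\[
\phi=(\eta+if\psi)e^{in\theta},\qquad \bZ=\nabla\psi-\bC=Z_re_r+Z_\theta e_\theta .
\]
The quantities \(\eta\) and \(\bZ\) do not change when \(G_\gamma\) is added to \(\xi\). We expand them as
\begin{equation}\label{fourier}
\begin{split}
\eta&=f'\Big(p_0+\sum_{k,l}p_{kl}\cos\theta_{kl}\Big),\\
rZ_\theta&=-b\Big(S_0+\sum_{k,l}S_{kl}\cos\theta_{kl}\Big),\qquad
rZ_r=-b\Big(X_0+\sum_{k,l}X_{kl}\sin\theta_{kl}\Big),
\end{split}
\end{equation}
where \(k\geq1\), \(l\in\{0,1\}\), \(\theta_{kl}=k\theta-l\pi/2\), and the coefficients are real functions of \(t\). For \(k\geq0\) we put \(m=k^2-1\) and \(Q_k(p,S,X)=\int_\R\cL_k\,dt\), where
\begin{equation}\label{Lk}
\begin{gathered}
\cL_k=\alpha(\dot p^2+mp^2)+\beta\Big(2Ap^2-4ApS+S^2+X^2+\frac{\cB^2}{\omega}\Big),\\
\cB=\dot S-(1+c)S-kX-2Acp .
\end{gathered}
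\end{equation}

\begin{proposition}\label{decomp}
For \(\xi\in\cD\),
\[
Q(\xi)=2\pi Q_0(p_0,S_0,X_0)+\pi\sum_{k,l}Q_k(p_{kl},S_{kl},X_{kl}).
\]
\end{proposition}

\begin{proof}
We have
\begin{gather*}
e^{-in\theta}(D\phi-i\bC U)=\nabla\eta-fb\psi e_\theta+i(\psi\nabla f+b\eta e_\theta+f\bZ),\\
\im(\bar\phi DU)=fb\eta e_\theta-f\psi\nabla f .
\end{gather*}
Using \(\Delta f=Vf+W'\), the integrand of \eqref{Q} becomes
\begin{equation}\label{invariant}
\begin{split}
|\nabla\eta|^2+(V+W'')\eta^2+z|\bZ|^2&+4fb\eta Z_\theta+\Big(\frac{\curl\bZ}{f}+2h\eta\Big)^2\\
&+\dv(\psi^2f\nabla f-2fb\eta\psi e_\theta).
\end{split}
\end{equation}
The divergence integrates to zero, and different modes are orthogonal. The area element is \(r^2\,dt\,d\theta\). By \eqref{fprime}, the first two terms contribute in each mode
\begin{equation}\label{ground}
\begin{split}
\Big(\ddt(f'p)\Big)^2&+\big(k^2+r^2(V+W'')\big)f'^2p^2\\
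&=\alpha(\dot p^2+mp^2)+2A\beta p^2+\frac12\ddt(\dot\alpha p^2).
\end{split}
\end{equation}
The next two contribute \(\beta(S^2+X^2-4ApS)\). By \eqref{id2}, the Fourier coefficient of \(f^{-1}\curl\bZ+2h\eta\) is \(-b\cB/(r^2f)\), which accounts for the last term of \(\cL_k\).
\end{proof}

\begin{lemma}\label{density}
The space \(\cD\) is dense in \(\cH\), and an element with \(\eta=0\) is a limit of elements of \(\cD\) with \(\eta=0\). Moreover \(Q(\xi+\xi')=Q(\xi)\) for all \(\xi\in\cH\) and \(\xi'\in\cN\).
\end{lemma}

\begin{proof}
Cutting off at infinity, and mollifying \(\eta\), \(\psi\) and \(\bC\) away from the origin, cause no difficulty. So it is enough to make \(\xi\) vanish near the origin. For \(\phi\) this is done by truncating \(|\phi|\) and applying a logarithmic cutoff; both operations multiply \(\phi\) by a real function. In the unit disc \(B_1\), let
\[
\bC^0=\frac1r\Big(\int_0^r\curl\bC(\varrho,\theta)\,\varrho\,d\varrho\Big)e_\theta .
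\]
Hardy's inequality gives \(\bC^0/(rf)\in L^2(B_1)\), so \(\bC^0\) can be cut off at a small radius with an error which is small in \(\cH\). The remainder \(\bC-\bC^0\) is curl free. It therefore equals \(\nabla\gamma\) with \(\gamma\in H^1(B_1)\), and \(\gamma\) is treated like \(\phi\).

By the invariances of \(\cE\), the fields \(T_j\), and \(G_\gamma\) for smooth \(\gamma\), solve the linearized equations in \(\R^2\setminus\{0\}\). Hence they are \(Q\)-orthogonal to \(\cD\), and the last assertion follows by density.
\end{proof}

In what follows, a \emph{weight} is a measurable function of \(t\) which is positive almost everywhere and depends only on the vortex and on \(k\).

\section{Fourier mode \texorpdfstring{\(k=0\)}{k=0}}\label{sec0}

The radial mode is positive for all values of the parameters.

\begin{proposition}\label{mode0}
For every \(n\geq1\) and \(\lambda>0\) there is a weight \(\varpi_0\) such that \(Q_0(p,S,X)\geq\int\varpi_0p^2\,dt\) for all \(p,S,X\in C_c^\infty(\R)\).
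\end{proposition}

We need one more property of the profile.

\begin{lemma}\label{twoV}
On \(\Omega\) we have \(a<2rV\).
\end{lemma}

\begin{proof}
Let \(r\) lie in a component of \(\Omega\) with right endpoint \(r_2\leq\infty\). On \(\Omega\) we have \(4W\geq\ell gz'\). Since \(r^2V\) is decreasing, \eqref{id3} gives
\[
0<-r^2E(r)\leq\int_r^{r_2}\big(r^2V(r)-r\ell g(\varrho)\big)z'(\varrho)\,d\varrho .
\]
As \(g\) is a nonnegative affine function of \(z\), its mean over \((r,r_2)\) with respect to \(z'\,d\varrho\) is at least \(g(r)/2\). Hence \(2rV>\ell g>a\).
\end{proof}

\begin{proof}[Proof of Proposition \ref{mode0}]
Here \(\dot S=\cB+(1+c)S+2Acp\). From \eqref{id2} and \(\dot\omega=(2+4A)\omega\) we obtain
\begin{align*}
\beta\Big(\frac{2Ac^2}{\omega}p^2-4ApS+S^2&+\frac{\cB^2}{\omega}\Big)+\ddt\Big[\beta\Big(\frac1c-\frac1\omega\Big)S^2\Big]\\
&=\frac\beta\omega\Big[2A(S-cp)^2+S^2+\Big(\cB+\Big(\frac\omega c-1\Big)S\Big)^2\Big]\geq0 .
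\end{align*}
Since \(\beta(1-c^2/\omega)=zV\), it follows that
\[
Q_0\geq\int_\R\alpha(\dot p^2-p^2)+2AzVp^2-\ddt(E_+p^2)\ dt,
\]
where \(E_+=\max(E,0)\). Where \(E>0\), the integrand equals \(\alpha(\dot p^2+p^2)-2Ep\dot p\) by \eqref{id3}, and this is at least \((\alpha-E)p^2=2Wp^2\). Where \(E<0\), it is at least \(za(2rV-a)p^2\), and we apply Lemma \ref{twoV}.
\end{proof}

\section{Fourier mode \texorpdfstring{\(k=1\)}{k=1}}\label{sec1}

This mode contains the translations, for which \(p\) is constant.

\begin{proposition}\label{mode1}
For every \(n\geq1\) and \(\lambda>0\), and all \(p,S,X\in C_c^\infty(\R)\), we have \(Q_1(p,S,X)\geq\int\alpha\dot p^2\,dt\).
\end{proposition}

The proof uses a reduction to two unknowns, which we carry out for all \(k\geq1\). Given functions \(p\) and \(s\), define \(K\), \(q\) and \(\cM_k\) by
\begin{gather}
K=k^2+2c,\qquad \dot s=(1+2c)s-Kq,\label{sdot}\\
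\cM_k(p,s)=\alpha(\dot p^2+mp^2)+\beta\big(2Ap^2-4Aps+s^2+Kq^2\big).\label{Mk}
\end{gather}
The Euler--Lagrange equation of \(\cM_k\) with respect to \(s\) is
\begin{equation}\label{qdot}
\dot q=2A(p-q)+q-s .
\end{equation}

\begin{lemma}\label{reduction}
Let \(k\geq1\). If \(p,s,q\) satisfy \eqref{sdot} and \eqref{qdot}, then for any \(S\) and \(X\)
\begin{equation}\label{LM}
\begin{split}
\cL_k=\cM_k&+\beta\Big[(S-s-cq)^2+(X+kq)^2+\frac{(\cB+\omega q)^2}{\omega}\Big]\\
&+\ddt\big[\beta q(cq+2s-2S)\big].
\end{split}
\end{equation}
If \(p,S,X\in C_c^\infty(t_1,t_2)\), where \(t_1<t_2\) are finite, then there is \(s\in C^\infty[t_1,t_2]\) with
\begin{equation}\label{QM}
s(t_2)=0,\qquad Q_k(p,S,X)\geq\int_{t_1}^{t_2}\cM_k(p,s)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{id2}, \eqref{sdot} and \eqref{qdot} we find
\begin{align*}
\ddt(\beta q)&=\beta\big(2Ap-s-(1+2c)q\big),\\
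\ddt(\beta qs)&=\beta\big(2Aps-s^2-Kq^2\big),\\
\ddt(c\beta q^2)&=\beta\big(4Acpq-2cqs+(2c-c^2-\omega)q^2\big).
\end{align*}
Substituting these expressions and expanding the squares proves \eqref{LM}.

For fixed \(p\), the integral in \eqref{QM} is a strictly convex and coercive functional of \(s\in H^1(t_1,t_2)\). Let \(s\) be its minimizer subject to \(s(t_2)=0\). Then \eqref{qdot} holds, together with the natural boundary condition \(q(t_1)=0\). The last term of \eqref{LM} thus integrates to \((c\beta q^2)(t_2)\geq0\).
\end{proof}

\begin{proof}[Proof of Proposition \ref{mode1}]
For \(k=1\), \eqref{id2} and \eqref{sdot} give
\[
\cM_1(p,s)+\ddt(\beta s^2)=\alpha\dot p^2+2A\beta(p-s)^2+\beta K(q-s)^2 .
\]
Consequently
\begin{equation}\label{M1}
\int_{t_1}^{t_2}\cM_1(p,s)\,dt\geq\int_{t_1}^{t_2}\alpha\dot p^2\,dt\qquad\text{whenever }s(t_2)=0,
\end{equation}
and we conclude by \eqref{QM}.
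\end{proof}

\section{Fourier modes \texorpdfstring{\(k\geq2\)}{k>=2}}\label{sec2}

These are the modes whose sign depends on \(\lambda\). We prove two results.

\begin{proposition}\label{unstable}
Let \(0<\lambda<1\) and \(2\leq k\leq n\). For each \(l\in\{0,1\}\) there is \(\xi_{kl}\in\cH\), belonging to the mode \((k,l)\), such that \(Q(\xi_{kl})<0\).
\end{proposition}

\begin{proposition}\label{stable}
Let \(k\geq2\), and assume that \(k\geq2n-1\) or that \(\lambda>1\). There is a weight \(\varpi_k\) such that \(Q_k(p,S,X)\geq\int\varpi_kp^2\,dt\) for all \(p,S,X\in C_c^\infty(\R)\).
\end{proposition}

Proposition \ref{unstable} is proved in Subsection \ref{subneg}. Proposition \ref{stable} requires sharper information on the profile, which we obtain in Subsection \ref{subprofile} and apply in Subsection \ref{subpos}.

\subsection{Negative directions: the case \texorpdfstring{\(\lambda<1\)}{lambda<1}}\label{subneg}

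By \eqref{id2}, \eqref{id3} and \eqref{sdot},
\begin{equation}\label{bog}
\cM_k=\dot N(\dot p^2+mp^2)+\beta\big[(\dot p+s-p)^2+K(p-q)^2\big]+\ddt\big[\beta(p^2-2ps)\big].
\end{equation}
Both squares vanish if \(q=p\) and \(s=p-\dot p\). Then \eqref{qdot} holds automatically, and \eqref{sdot} becomes
\begin{equation}\label{peq}
\ddot p=2(1+c)\dot p+mp .
\end{equation}

\begin{lemma}\label{riccati}
For \(2\leq k\leq n\), equation \eqref{peq} has a positive solution such that \(\sigma=-\dot p/p\) satisfies \(0<2(1+c)\sigma<m\) on \(\R\), and \(\sigma=k-1+O(r^{k+1})\) as \(r\to0\).
\end{lemma}

\begin{proof}
We must solve \(\dot\sigma=\sigma^2+2(1+c)\sigma-m\). The positive root \(\sigma_+(t)\) of the right-hand side is less than \(k-1\), and it is decreasing because \(c\) is increasing. Hence the solution with \(\sigma(T)=0\) stays in \([0,\sigma_+]\) for all \(t\leq T\). Letting \(T\to\infty\) we obtain a solution on \(\R\) with \(0\leq\sigma\leq\sigma_+\). It has no zero, since \(\dot\sigma=-m\) at such a point. Finally, \(y=k-1-\sigma>0\) satisfies \(\dot y\geq(k+1)y-2kc\). Integrating the resulting inequality for \(r^{-k-1}y\) over \((t,0)\) and using \eqref{origin}, we see that \(r^{-k-1}y\) is bounded for \(r\leq1\).
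\end{proof}

\begin{proof}[Proof of Proposition \ref{unstable}]
With \(p\) as in Lemma \ref{riccati}, define \(\xi_{kl}=(\phi,\bC)\) by
\begin{align*}
\phi&=p\,(f'\cos\theta_{kl}-ibf\sin\theta_{kl})\,e^{in\theta},\\
\bC&=\frac{bp}{r}(1+\sigma+c-k)\,(\sin\theta_{kl}\,e_r+\cos\theta_{kl}\,e_\theta).
\end{align*}
Then \(\psi=-bp\sin\theta_{kl}\). With \(q=p\) and \(s=(1+\sigma)p\), the coefficients in \eqref{fourier} are \(p\), \(S=s+cq\) and \(X=-kq\), and a computation using \eqref{id2} gives \(\cB=-\omega q\).

As \(r\to0\) we have \(p=p_*r^{1-k}(1+O(r^3))\) for some \(p_*>0\). By \eqref{origin}, \(\phi\) is a constant multiple of \(r^{n-k}e^{i(n-k)\theta}\) up to a remainder which is \(O(r^2)\) and has gradient \(O(r)\). The field \(\bC\) is bounded, and so is \(f^{-1}\curl\bC=2h\eta-f^3bp\cos\theta_{kl}\). All these functions decay exponentially at infinity, so \(\xi_{kl}\in\cH\).

We integrate \eqref{invariant} over the annulus \(t_1<t<t_2\). The divergence contributes \(\pi[A\beta p^2]_{t_1}^{t_2}\). All the squares in brackets in \eqref{LM} and \eqref{bog} vanish. Collecting the total derivatives in \eqref{ground}, \eqref{LM} and \eqref{bog}, we find that the integral equals
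\[
\pi\int_{t_1}^{t_2}\dot N(\dot p^2+mp^2)\,dt+\pi\Big[\tfrac12\ddot Np^2+2\beta p^2(A-1-c-\sigma)\Big]_{t_1}^{t_2}.
\]
The boundary term tends to zero as \(t_2\to\infty\). It also tends to zero as \(t_1\to-\infty\), because \(\ddot Np^2=O(r^2)\), \(\beta p^2=O(r^{2n-2k})\) and \(A-1-c-\sigma\to n-k\). Likewise \(N(\dot p^2+mp^2)\to0\) at both ends, by Proposition \ref{signN}. Integrating by parts and using \eqref{peq}, we arrive at
\[
Q(\xi_{kl})=4\pi\int_\R N\,\sigma\big(m-(1+c)\sigma\big)p^2\,dt .
\]
This is negative by Proposition \ref{signN} and Lemma \ref{riccati}.
\end{proof}

\subsection{Estimates for the profile: the case \texorpdfstring{\(\lambda>1\)}{lambda>1}}\label{subprofile}

In this subsection \(n\geq2\) and \(\lambda>1\), so that \(N>0\). The first lemma will be used outside \(\Omega\), and the second on \(\Omega\).

\begin{lemma}\label{outside}
On \((0,\infty)\) we have \(ah<\ell gb\).
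\end{lemma}

\begin{proof}
The functions \(\varphi_1=h/b\in(0,1)\) and \(\varphi_2=\ell g/a>0\) satisfy
\[
\varphi_1'=\frac{\varphi_1}{r}-z(1-\varphi_1^2),\qquad
\varphi_2'=\frac{\varphi_2}{r}-\ell z(1-\varphi_2^2)-\frac{2N\varphi_2}{za}.
\]
Wherever \(\varphi_2\leq\varphi_1\) we therefore have \((\varphi_1-\varphi_2)'>(\varphi_1-\varphi_2)/r\). If this happened at one point, \(\varphi_1-\varphi_2\) would be unbounded above, which is impossible.
\end{proof}

\begin{lemma}\label{inside}
If \(\Omega\) is not empty, then \(\ell>2\), and on \(\Omega\)
\[
\ell r>3,\qquad 4r\delta\leq1,\qquad \Big(\ell+\frac1r\Big)\delta<V,\qquad -\delta'\leq2\ell a .
\]
\end{lemma}

\begin{proof}
Using \(\ell g=a+\delta\) and \(z=1-2g\), we rewrite the equation for \(a\) in \eqref{id1} as
\begin{equation}\label{deltaeq}
-\delta'=V-\ell\delta+3\delta^2-\frac ar(1-4r\delta).
\end{equation}
At the left endpoint of a component of \(\Omega\) we have \(\delta=0\leq\delta'\), and so
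\begin{equation}\label{left}
rV\leq\ell g\qquad\text{at every such endpoint.}
\end{equation}
Since \(rV\) is decreasing, it follows that \(rV\leq\ell/2\) on \(\Omega\).

\emph{Step 1: \(\ell>2\).} By \eqref{Vbounds}, on \(\Omega\) we have
\[
\Big(\log\frac{rV}{g}\Big)'=-\frac{b^2+h^2}{rV}+\frac{za}{g}<(\ell-2)z .
\]
If \(\ell\leq2\), then \eqref{left} gives \(rV<\ell g\) on \(\Omega\), and \((r^2E)'=2rz(rVa-\lambda g^2)<0\) there. This is impossible, as \(r^2E\) tends to zero at both ends of each component.

\emph{Step 2: \(\ell r>3\).} Let \(r_0=\inf\Omega\). On \((0,r_0)\) we have \(a\geq\ell g\), so \(P'/P\geq-z\geq g'/(\ell g)\). Hence \(P^2\geq n^2(2g)^{2/\ell}\geq8g\) at \(r_0\). On the other hand, \(P^2<(1+r_0)r_0\ell g\) at \(r_0\), by \eqref{Vbounds} and \eqref{left}. Thus \(\ell r_0(1+\ell r_0/2)>8\), which implies \(\ell r_0>3\).

\emph{Step 3: \(4r\delta\leq1\).} The function \(y=4r\delta\) is negative near \(0\) and tends to zero at infinity. By \eqref{deltaeq}, at any point where \(y=1\) we have
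\[
ry'=\tfrac14+\ell r-4r^2V .
\]
The right-hand side is strictly increasing in \(r\). So there cannot be two such points \(r_1<r_2\) with \(y'(r_1)\geq0\geq y'(r_2)\), and therefore \(y\leq1\).

\emph{Step 4: \(\Theta:=V-(\ell+1/r)\delta>0\).} By \eqref{deltaeq} and Step 3,
\begin{equation}\label{deltaupper}
-\delta'\leq\Theta+\frac{7\delta}{4r}\qquad\text{on }\Omega .
\end{equation}
Any point where \(\Theta\leq0\) belongs to \(\Omega\). By Step 2, \(\delta/r^2\leq(V-\Theta)/(4r)\) there, and so
\begin{align*}
\Theta'&=-\frac{2b^2}{r}+\frac{\delta}{r^2}-\Big(\ell+\frac1r\Big)\delta'\\
&\leq-\frac{2b^2}{r}+\frac{2(V-\Theta)}{r}+\Big(\ell+\frac1r\Big)\Theta=\Big(\ell-\frac1r\Big)\Theta-\frac{2h^2}{r}<0 .
\end{align*}
From such a point on, \(\Theta\) would be negative and decreasing. This contradicts \(\Theta\to0\).

\emph{Step 5: \(-\delta'\leq2\ell a\).} Let \(\varphi=f''/f'\). Then \(-\delta'=a(\varphi-a+\ell z)\), so it suffices to prove that \(\varphi<\ell\) on \(\Omega\). Note that \(a<\ell/2\) on the closure of \(\Omega\). At the left endpoint of a component we have \(\varphi\leq a<\ell\). Suppose that \(\varphi\) reaches \(\ell\) at a first point of that component. There \(\ell a/2\leq-\delta'\leq V\), by \eqref{deltaupper} and Step 2. Hence \(ra\leq2rV/\ell\leq1\). Since \(W''\leq\lambda\) on \([0,1]\), equation \eqref{fprime} gives at this point
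\[
\varphi'=(W''-\lambda)-\frac{\ell r-1}{r^2}+\Big(V-\frac{2b^2}{ra}\Big)<0,
\]
a contradiction.
\end{proof}

\subsection{Positivity of the reduced form}\label{subpos}

We keep the assumptions \(n\geq2\) and \(\lambda>1\), and fix \(k\geq2\), so that \(m\geq3\). The letter \(\sigma\) now denotes a new function. Define
\begin{equation}\label{cert}
\begin{gathered}
\Gamma=V+\delta_+^2,\qquad F=\frac{E+z\delta_+^2}{2},\qquad \sigma=\frac{m\Gamma}{2b^2},\qquad\tau=\frac{\sigma}{1+\sigma},\\
\eps=\frac{2F}{z\Gamma},\qquad \mu=-\frac{2\delta_+\dot\delta}{\Gamma},\qquad \Lambda=\mu+\eps\tau(1-\mu).
\end{gathered}
\end{equation}
Then \(\beta\sigma=m(N+F)\) and \(mF=\eps\beta\sigma\). By \eqref{id1}--\eqref{id3},
\begin{equation}\label{sigmadot}
\dot\sigma=(2+2c-\mu)\sigma-m,\qquad m\dot F=(2A-\mu)\beta\sigma-m\alpha .
\end{equation}
Given \(p\) and \(s\), with \(q\) as in \eqref{sdot}, we introduce
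\[
v=\frac{s}{1+\sigma},\qquad Y=\sigma v,\qquad j=p-v,\qquad w=v-q,
\]
and
\begin{equation}\label{R}
R=\beta sv+mF(p^2-j^2)-\eps_+\beta j^2 .
\end{equation}

\begin{lemma}\label{pointwise}
At every point where \(\delta\neq0\), the expression \(\cM_k(p,s)+\dot R\) is a positive definite quadratic form in \((\dot p,Y,j,w)\).
\end{lemma}

\begin{proof}
From \eqref{sdot} and \eqref{sigmadot} we get
\begin{equation}\label{vdot}
(1+\sigma)\dot v=Kw-(1-\mu)Y,
\end{equation}
and then
\begin{align*}
\cM_k+\ddt(\beta sv)&=\alpha\dot p^2-m\dot Fp^2\\
&\qquad+\beta\big[Y^2+Kw^2+2A(1+\sigma)j^2+\mu\sigma(v^2-p^2)\big],\\
\ddt\big[mF(p^2-j^2)\big]&=m\dot F(p^2-j^2)+2\eps\beta\sigma(v\dot p+j\dot v).
\end{align*}
Let \(\cI\) be the sum of these two expressions. By \eqref{sigmadot}, \eqref{vdot} and \(v^2-p^2+j^2=-2vj\),
\begin{equation}\label{I}
\cI=\alpha(\dot p^2+mj^2)+\beta\big[Y^2+Kw^2+2Aj^2+2\eps Y\dot p+2\eps\tau Kjw-2\Lambda jY\big].
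\end{equation}

\emph{Case 1: \(\delta<0\).} Here \(\mu=0\) and \(\eps=E/(zV)\). We have \(0<\eps<1\) because \(E>0\) and \(N>0\). Lemma \ref{outside} gives
\[
\alpha-\eps\beta=\frac zV(\lambda g^2b^2-a^2h^2)>0 .
\]
By \eqref{id1}--\eqref{id3},
\[
\ddt(\eps\beta)=2A\beta-2(1+c)\eps\beta-\frac{2b^2}{V}(\alpha-\eps\beta),
\]
and by \eqref{vdot} the derivative of \(j\) is \(\dot p-(1-\tau)(Kw-Y)\). Subtracting the derivative of \(\eps\beta j^2\) from \eqref{I}, we obtain
\begin{align*}
\cM_k+\dot R={}&\eps\beta\big[(\dot p+Y-j)^2+K(w+j)^2\big]+(1-\eps)\beta(Y^2+Kw^2)\\
&+(\alpha-\eps\beta)\Big[\dot p^2+\Big(m+\frac{2b^2}{V}\Big)j^2\Big],
\end{align*}
which is positive definite.

\emph{Case 2: \(\delta>0\).} Now \(\eps=-2a\delta/\Gamma<0\), so \(\cM_k+\dot R=\cI\). Put
\[
y=4r\delta,\qquad \chi=\Big(\ell+\frac1r\Big)\frac{\delta}{V},\qquad\nu=\frac{1}{1+\ell r},\qquad \rho=\frac{4(1+r)\delta^2}{V}.
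\]
By Lemma \ref{inside}, \(0<y\leq1\), \(0<\chi<1\) and \(0<\nu<1/4\). Since \(\delta/V=r\nu\chi\) and \(\ell>2\),
\begin{equation}\label{rho}
\rho=(1+r)\nu\chi y\leq\frac{1+\nu}{2}\chi y\leq\frac58\chi y .
\end{equation}
The two bounds for \(b^2\) in \eqref{Vbounds} give
\begin{equation}\label{epsbounds}
\frac{\eps^2\beta}{\alpha}=\frac{4b^2\delta^2}{\Gamma^2}\leq\frac{\rho V}{\Gamma}\leq\rho,\qquad
\tau K=\frac{m\sigma+(1+2c)\sigma}{1+\sigma}\leq\frac{m\Gamma}{V}.
\end{equation}
We complete the squares in \(\dot p\) and \(w\) in \eqref{I}. By \eqref{epsbounds}, what remains of \(\cI/\beta\) is at least
\[
(1-\rho)Y^2-2\Lambda jY+\Big(2A+m(1-\rho)\frac{\alpha}{\beta}\Big)j^2 .
\]
As \(m\geq3\) and \(\alpha/\beta\geq\eps^2/\rho\), it is enough to prove that
\begin{equation}\label{det}
\Lambda^2<(1-\rho)\Big(2A+\frac{3(1-\rho)}{\rho}\eps^2\Big).
\end{equation}

We have \(|\eps|\leq2A\nu\chi\) and \(2A<\ell r<1/\nu\). Hence \(|\eps|<1\) and \(4\eps^2\leq2A\). Next, \(\mu=-y\delta'/(2\Gamma)\). From \eqref{deltaeq}, \eqref{deltaupper} and Lemma \ref{inside} we deduce
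\begin{equation}\label{mubounds}
\mu\geq-|\eps|(1-y),\qquad \mu\leq\frac12\Big(1-\chi+\frac74\nu\chi\Big)\leq\frac12,\qquad \mu\leq4A(1-\nu)\chi .
\end{equation}

Suppose first that \(\Lambda\leq0\). Then \(|\Lambda|=|\eps|\tau-\mu(1+|\eps|\tau)\leq|\eps|(3-2y)\). Since \(y(3-2y)^2\leq2\) on \([0,1]\), we get \(\Lambda^2\leq2\eps^2/y\). By \eqref{rho}, the right-hand side of \eqref{det} is at least
\[
\eps^2\Big(\frac3\rho-2-\rho\Big)\geq\frac{\eps^2}{y}\Big(\frac{24}{5}-2-\frac58\Big)>\frac{2\eps^2}{y}.
\]

Suppose now that \(\Lambda>0\). Then \(\Lambda\leq\mu\). Multiplying the two upper bounds in \eqref{mubounds}, and using \(\nu(1-\nu)\leq3/16\) and \eqref{rho}, we find
\[
\frac{\Lambda^2}{2A}+\rho\leq\chi(1-\chi)+\frac{21}{64}\chi^2+\frac58\chi=\frac{13}{8}\chi-\frac{43}{64}\chi^2\leq\frac{61}{64}.
\]
Thus \(\Lambda^2<2A(1-\rho)\), and \eqref{det} holds in this case too.
\end{proof}

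\begin{proof}[Proof of Proposition \ref{stable}]
Choose \(t_1,t_2\) and \(s\) as in Lemma \ref{reduction}. Suppose first that \(k\geq2n-1\), and let \(\hat s=s/k\). We have \(k^2/(k^2+2c)\geq1/(1+2c)\) and \(A\beta=P\sqrt{\alpha\beta}\). Hence
\begin{align*}
\cM_k(p,s)&\geq\cM_1(p,\hat s)+m(\alpha p^2+\beta\hat s^2)-4(k-1)A\beta p\hat s\\
&\geq\cM_1(p,\hat s)+(k-1)(k+1-2P)(\alpha p^2+\beta\hat s^2).
\end{align*}
Since \(P<n\), the result follows from \eqref{QM} and \eqref{M1}.

In the remaining case \(n\geq2\) and \(\lambda>1\). As \(p=j+Y/\sigma\), Lemma \ref{pointwise} provides a weight \(\varpi_k\) with \(\cM_k+\dot R\geq\varpi_kp^2\) almost everywhere. The function \(R\) is Lipschitz on \([t_1,t_2]\). At \(t_2\) we have \(p=s=0\), so \(R=0\). At \(t_1\) we have \(p=0\), so
\[
R=\big((1-\eps_+)\beta+mN\big)v^2\geq0 .
\]
Therefore \(\int\cM_k\,dt\geq\int\varpi_kp^2\,dt\), and we conclude by \eqref{QM}.
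\end{proof}

\section{Summation over the modes}\label{secsum}

It remains to combine the estimates above and to pass from \(\cD\) to \(\cH\).

\begin{proof}[Proof of Theorem \ref{main}]
In case (i), Propositions \ref{decomp}, \ref{mode0}, \ref{mode1} and \ref{stable} give
\[
\frac{Q(\xi)}{\pi}\geq\int_\R\Big(2\varpi_0p_0^2+\sum_l\alpha\dot p_{1l}^2+\sum_{k\geq2}\sum_l\varpi_kp_{kl}^2\Big)dt
\]
for \(\xi\in\cD\). Convergence in \(\cH\) implies convergence of each of the coefficients \(p_0,p_{kl}\) in \(H^1_{\rm loc}(\R)\). By Lemma \ref{density} and Fatou's lemma, the inequality holds on \(\cH\). In particular \(Q\geq0\).

By Lemma \ref{density}, \(Q\) vanishes on \(\cN\). Conversely, let \(Q(\xi)=0\). Then \(p_{10}\) and \(p_{11}\) are constant and the other coefficients of \(\eta\) vanish. After subtracting \(p_{10}T_1+p_{11}T_2\) we may assume that \(\eta=0\). For elements of \(\cD\) with \(\eta=0\), formula \eqref{invariant} gives \(Q\geq\int z|\bZ|^2\). This inequality extends to \(\xi\), again by Lemma \ref{density} and Fatou's lemma. Thus \(\bC=\nabla\psi\) in \(\R^2\setminus\{0\}\). Since \(\bC\) and \(f\psi\) are square integrable, \(\psi\in H^1(\R^2)\), and \(\xi=G_\psi\).

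In case (ii), integration in \(\theta\) shows that the \(2n-2\) fields \(\xi_{kl}\) of Proposition \ref{unstable} are mutually \(Q\)-orthogonal. So \(Q\) is negative definite on their span, and this persists when they are replaced by close approximations in \(\cD\).
\end{proof}

For the corollary we bound \(\cE\) from below by a smooth functional. We then use a modulation argument of the kind employed for Ginzburg--Landau vortices in \cite{G}.

\begin{proof}[Proof of Corollary \ref{localmin}]
Case (ii) is immediate, because \(\cE\) is smooth near the vortex along directions in \(\cD\). Consider case (i). For \(0<\kappa\leq1\), let \(\cE^\kappa\) be obtained from \(\cE\) by replacing \(|u|^2\) with \(z+\kappa\) in the last denominator of \eqref{split}. Then \(\cE\geq\cE^\kappa\) whenever \(|u|^2\leq z+\kappa\), with equality at the vortex. The functional \(\cE^\kappa\) is a continuous polynomial in \(\xi\in H^1\), and \(\xi=0\) is a critical point. Its second variation \(Q^\kappa\) is given by \eqref{Q} with the third term multiplied by \(z/(z+\kappa)\).

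Let \(\cX\) be the subspace of \(H^1\) which is \(L^2\)-orthogonal to \(\cN\). Its elements satisfy \(\dv\bC=\im(\bar U\phi)\). After an integration by parts, the first two terms of \eqref{Q} can therefore be replaced on \(\cX\) by
\[
|D\phi|^2+z|\bC|^2+(\dv\bC)^2+\big(\im(\bar U\phi)\big)^2-4\bC\cdot\im(\bar\phi DU).
\]
In view of the limits of the coefficients at infinity, there are constants \(c_0,C_0,L>0\) with
\begin{equation}\label{garding}
Q^\kappa(\xi)\geq Q^1(\xi)\geq c_0\|\xi\|_{H^1}^2-C_0\|\xi\|_{L^2(B_L)}^2,\qquad\xi\in\cX .
\end{equation}
In particular, each \(Q^\kappa\) is weakly lower semicontinuous on \(\cX\).

We claim that \(Q^\kappa\geq\kappa\|\cdot\|_{H^1}^2\) on \(\cX\) for some \(\kappa\). Otherwise there are \(\kappa_i\to0\) and unit vectors \(\xi_i\rightharpoonup\xi\) in \(\cX\) with \(Q^{\kappa_i}(\xi_i)<\kappa_i\). By \eqref{garding}, \(\xi\neq0\). Since \(Q^\kappa\) increases as \(\kappa\) decreases, \(Q^\kappa(\xi)\leq0\) for every \(\kappa\). Monotone convergence gives \(\xi\in\cH\) and \(Q(\xi)\leq0\). By Theorem \ref{main}, \(\xi\in\cN\cap\cX=\{0\}\), a contradiction. We fix \(\kappa\) as in the claim.

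For \((\zeta,\gamma)\in\R^2\times H^2\), consider the vortex
\[
\big(e^{i\tilde\gamma}U(\cdot+\zeta),\ \bA_*(\cdot+\zeta)+\nabla\tilde\gamma\big),\qquad\tilde\gamma=\gamma-\zeta\cdot\bA_* .
\]
Its difference from \((U,\bA_*)\) is a \(C^1\) function of \((\zeta,\gamma)\) with values in \(H^1\), whose differential at zero is the injective map \(J(\zeta,\gamma)=\zeta_1T_1+\zeta_2T_2+G_\gamma\). Let \(J^*\) be the formal \(L^2\) adjoint. Then \(J^*J:\R^2\times H^2\to\R^2\times L^2\) is injective and is a finite rank perturbation of the isomorphism \(I\oplus(-\Delta+z)\), so it is invertible. By the implicit function theorem, every configuration close to \((U,\bA_*)\) in \(H^1\) differs from one of these vortices by a small field orthogonal to the symmetry directions of that vortex.

After a small translation and a gauge transformation, we may thus assume that the perturbation \(\xi\) lies in \(\cX\) and is small in \(H^1\). The \(L^\infty\) hypothesis ensures that \(|u|^2\leq z+\kappa\). Hence
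\[
\cE(u,\bA)-\cE(U,\bA_*)\geq\tfrac12Q^\kappa(\xi)-C\|\xi\|_{H^1}^3\geq\tfrac\kappa4\|\xi\|_{H^1}^2,
\]
which proves the corollary.
\end{proof}

\end{document}
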